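\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ud}{\underline{\delta}}

\title[Mildly restricted approximation]{Joint spectra and Hausdorff dimension
in mildly restricted approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1\le \ell<n$, the exponent $\mu_{n,\ell}(\alpha)$ of Bugeaud and
Kristensen measures how small $\|\ux\cdot\alpha\|$ can be when the height of
$\ux\in\Z^n$ is attained among the first $\ell$ coordinates. For all $n$ and
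$\ell$, we determine the joint spectrum of $\mu_{n,\ell}$ and the unrestricted
exponent $w_n$. In particular, the spectrum of $\mu_{n,\ell}$ is
$[(\ell+\sqrt{\ell^2+4\ell})/2,\infty]$. We give a variational formula for the
Hausdorff dimension of the level sets below the generic value $n$. We evaluate
it on the whole range when $\ell=n-1$, and at both ends of the range for every
$\ell$. Finally, the joint spectrum of $\mu_{n,1},\dots,\mu_{n,n-1},w_n$
contains every non-decreasing tuple with entries at least $n$, but it is not
semi-algebraic for any $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We write $\|\cdot\|$ for the distance to $\Z$, and
$H(\ux)=\max_i|x_i|$ for the height of $\ux=(x_1,\dots,x_n)$. Put
\[
 \cC_\ell=\Big\{\ux\in\R^n:\ \max_{i>\ell}|x_i|<\max_{i\le\ell}|x_i|\Big\}
 \quad(1\le\ell<n),\qquad \cC_n=\R^n\setminus\{0\}.
\]
For $\alpha\in\R^n$, let $\mu_{n,\ell}(\alpha)$ be the supremum of the $\mu$
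for which
\[
 0<\|\ux\cdot\alpha\|\le H(\ux)^{-\mu}
\]
holds for infinitely many $\ux\in\cC_\ell\cap\Z^n$. Then
$\mu_{n,1}\le\dots\le\mu_{n,n}$, and $\mu_{n,n}$ is the classical exponent
$w_n$. We consider only $n$-tuples $\alpha$ for which
$1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Q$. The
\emph{spectrum} of an exponent, or of a family of exponents, is the set of its
values at these $n$-tuples.

These exponents were introduced by Bugeaud and Kristensen \cite{BK}, following
work of Schmidt \cite{Sch} and Thurnheer \cite{Th}. The main theorem of
\cite{BK} says that $\mu_{n,\ell}=n$ almost everywhere and that the spectrum of
$\mu_{n,\ell}$ contains $[\ell+1,\infty)$. It is also proved there that the set
where $\mu_{n,\ell}=\mu$ has Hausdorff dimension $n-1+(n+1)/(\mu+1)$ for
$\mu\ge n$, and that the $n$ exponents can be prescribed simultaneously if they
are sufficiently large.

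The smallest value of $\mu_{n,\ell}$ has since been found. It is
\[
 \rho_\ell=\frac{\ell+\sqrt{\ell^2+4\ell}}{2}\in(\ell,\ell+1),
\]
the positive root of $\rho(\rho-\ell)=\ell$. The bound
$\mu_{n,n-1}\ge\rho_{n-1}$ is due to Schmidt for $n=2$ and to Thurnheer in
general. Moshchevitin \cite{Mo1} showed that $\mu_{2,1}$ can be less than $2$,
and Roy \cite{Ro14} showed that it can equal $\rho_1$. Champagne and Roy
\cite{CR} then proved that the minimum is $\rho_\ell$ for all $1\le\ell<n$.

We study the whole range between $\rho_\ell$ and $n$. A value of $\mu_{n,\ell}$
below $n$ forces $w_n$ to exceed $n$, and we find exactly by how much
(Theorem~\ref{thm:pair}). We also measure the corresponding level sets
(Theorem~\ref{thm:dim}), and we show that no finite list of polynomial
inequalities describes all $n$ exponents at once when $n\ge3$
(Theorem~\ref{thm:joint}).

\section{Results}

Our main result is the complete joint spectrum of $\mu_{n,\ell}$ and $w_n$.

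\begin{thm}\label{thm:pair}
Let $1\le\ell<n$ and $\mu,w\in[0,\infty]$. There is an $n$-tuple $\alpha$ with
$\mu_{n,\ell}(\alpha)=\mu$ and $w_n(\alpha)=w$ if and only if
$\rho_\ell\le\mu\le w$ and, in case $w$ is finite,
\begin{equation}\label{eq:main}
 \min_{r\ge1}\ \Big(1+\frac{\ell r}{\mu-\ell}\Big)
 \sum_{j=1}^{n-\ell}\max\Big\{r^{-j},\frac{\mu+1}{w+1}\Big\}\le\mu .
\end{equation}
There are then continuum many such $\alpha$. In particular, the spectrum of
$\mu_{n,\ell}$ is $[\rho_\ell,\infty]$.
\end{thm}

The choice $r=1$ shows that \eqref{eq:main} holds whenever $n\le\mu\le w$. The
left side always exceeds $\ell/(\mu-\ell)$, so $\mu_{n,\ell}=\rho_\ell$ forces
$w_n=\infty$. For $\ell=n-1$ the minimum is attained at $r=(w+1)/(\mu+1)$, and
\eqref{eq:main} reads
\[
 w\,\big(\mu^2-(n-1)(\mu+1)\big)\ge\mu .
\]
In this case the inequality follows from the two bounds in
\cite[Theorem~3]{BK} (see also \cite{Mo2} for $n=2$), and the new assertion is
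that there is no other constraint. For $\ell\le n-2$ the inequality itself
appears to be new.

Next, let
\[
 d_{n,\ell}(\mu)=\dim\{\alpha:\mu_{n,\ell}(\alpha)=\mu\},
\]
where $\dim$ is Hausdorff dimension.

\begin{thm}\label{thm:dim}
Let $1\le\ell<n$ and $\rho_\ell\le\mu<n$.
\begin{enumerate}
\item[(i)] We have $d_{n,\ell}(\mu)=\dim\{\alpha:\mu_{n,\ell}(\alpha)\le\mu\}$.
Hence $d_{n,\ell}$ is non-decreasing on $[\rho_\ell,n)$, and it is given by the
variational formula of Theorem~\ref{thm:dict}\,(iii) below.
\item[(ii)] At the ends of the range,
\[
 d_{n,\ell}(\rho_\ell)=\ell-1+\frac{\ell+1}{\rho_\ell+1},\qquad
 \lim_{\mu\uparrow n}d_{n,\ell}(\mu)=\frac{n^2}{n+1}.
\]
\item[(iii)] For $\ell=n-1$, with $\kappa=\ell/(\mu-\ell)$,
\[
 d_{n,n-1}(\mu)=n-1+\max_{0\le x\le\mu-\kappa}\
 \frac{x(1-x)-(\kappa-n+1)}{(1-x)(x+1+\kappa)} .
\]
\end{enumerate}
\end{thm}

Thus all these level sets have positive dimension, and the dimension jumps at
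$\mu=n$, where it equals $n$. Together with \cite{BK}, part (iii) gives the
dimension for every real $\mu$ in the setting of Schmidt and Thurnheer.

For $n=2$, Theorem~\ref{thm:pair} gives the joint spectrum of all the exponents.
One would like a similar description for every $n$. The next theorem provides it
above the generic value, and shows that it cannot exist below.

\begin{thm}\label{thm:joint}
Let $\mathcal S_n$ be the spectrum of $(\mu_{n,1},\dots,\mu_{n,n})$.
\begin{enumerate}
\item[(i)] Every tuple with $n\le\nu_1\le\dots\le\nu_n\le\infty$ lies in
$\mathcal S_n$, and is attained by continuum many $\alpha$.
\item[(ii)] Let $n\ge3$. There are constants $c,K>1$ with the following property
for all large $r$. The set $W_r$ of finite values of $w_n(\alpha)+1$ at the
$n$-tuples satisfying
\[
 \mu_{n,n-2}(\alpha)<\rho_{n-2}+c/r,\qquad \mu_{n,n-1}(\alpha)<cr
\]
is contained in the union of the intervals $[(r/K)^N,(Kr)^N]$, $N=2,3,\dots$,
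and meets each of them. Consequently, $\mathcal S_n\cap\R^n$ is not
semi-algebraic.
\end{enumerate}
\end{thm}

Part (i) contains Theorem~2 of \cite{BK}. The examples of \cite{BK} have the
additional feature of lying on the Veronese curve.

All three theorems are derived from Theorem~\ref{thm:dict}, which expresses the
restricted exponents in the parametric geometry of numbers of Schmidt and
Summerer \cite{SS}, Roy \cite{Ro15,Ro16}, and Das, Fishman, Simmons and
Urba\'nski \cite{DFSU}. It reduces the following question to a combinatorial
optimisation, which we have not been able to carry out.

\begin{problem}
Evaluate $d_{n,\ell}(\mu)$ for $\ell\le n-2$ and $\rho_\ell<\mu<n$.
\end{problem}

The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning. Points of
$\R^{n+1}$ are written $x=(x_0,\ux)$, the Euclidean norm is $|x|$, and
$L(x)=x_0+\ux\cdot\alpha$. Throughout,
\[
 k=n+1-\ell,\qquad s=n-\ell,\qquad \kappa=\frac{\ell}{\mu-\ell}.
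\]
For $\mu>\ell$, the inequality $\kappa\le\mu$ is equivalent to
$\mu\ge\rho_\ell$.

\section{Systems and the exponents $\mu_{n,\ell}$}\label{sec:systems}

Consider $n+1$ particles on the real line, whose positions we call
\emph{levels}. For $p\ge1$ and $a<b$, the \emph{move} $(p;a\to b)$ lifts $p$
particles together from level $a$ to level $b$ at speed $1/p$, while the others
rest. A \emph{system} $P$ is an initial configuration followed by an infinite
sequence of moves $(p_i;a_i\to b_i)$ such that $a_{i+1}\le b_i$ for all $i$ and
all levels tend to infinity. We take the sum $q$ of the levels as the time, and
denote the levels at time $q\ge q_0$ by $P_1(q)\le\dots\le P_{n+1}(q)$. An
initial part of a system may always be discarded, so we assume that all levels
are positive.

Let $z(q)$ be the level of the moving particles, taken to be continuous from the
left. It has no upward jumps, so
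\begin{equation}\label{eq:ivp}
 \text{if $q_1<q_2$ and $z(q_1)<y<z(q_2)$, then $z(q)=y$ for some
 $q\in(q_1,q_2)$.}
\end{equation}
Delete one copy of $z(q)$ from the list of levels, and call the remaining ones
$Q_1(q)\le\dots\le Q_n(q)$. Thus $Q_j=P_j$ if $z\ge P_{j+1}$, and $Q_j=P_{j+1}$
if $z\le P_j$. Let $\delta(q)$ be the number of $j$ with $Q_j(q)\ge z(q)$, and
define
\[
 \mu_\ell(P)=\limsup_{q\to\infty}\frac{q}{Q_k(q)}-1,\qquad
 \Delta(q)=\int_{q_0}^q\delta(u)\,du,\qquad
 \ud(P)=\liminf_{q\to\infty}\frac{\Delta(q)}q .
\]
Each $Q_j$ is non-decreasing: no level decreases during a move, and between two
moves the list changes by replacing $a_{i+1}$ with $b_i$. Hence $\mu_\ell(P)$ can
be computed along any increasing unbounded sequence of times with
$q_{i+1}/q_i\to1$. If $\delta_j(y)$ denotes the value of $\delta$ when $P_j$
passes the level $y$, then
\begin{equation}\label{eq:levels}
 \Delta(q)=\sum_{j=1}^{n+1}\int_{P_j(q_0)}^{P_j(q)}\delta_j(y)\,dy .
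\end{equation}
For almost all $y$ we have $\delta_j(y)=n+1-m$, where $m$ is the least index such
that $P_m$ passes $y$ together with $P_j$.

Let $\lambda_1(q)\le\dots\le\lambda_{n+1}(q)$ be the successive minima of
$\Z^{n+1}$ for the norm $|x|_q=(|x|^2+e^{2q}L(x)^2)^{1/2}$. We say that $P$ is
\emph{attached} to $\alpha$ if $\log\lambda_j-P_j$ is bounded for every $j$. We
use two known results.
\begin{enumerate}
\item[(A)] Every $\alpha$ has an attached system (\cite[Theorem~1.3]{Ro15}; see
also \cite{SS,DFSU}).
\item[(B)] Let $\mathcal F$ be a Borel family of systems which contains every
system at bounded distance from one of its members. Then the set of $\alpha$
having an attached system in $\mathcal F$ has dimension
$\sup_{P\in\mathcal F}\ud(P)$ (\cite{DFSU}, Variational principle, version~1).
\end{enumerate}
To compare with \cite{DFSU}, put $q=(1+1/n)t$ and $P_j(q)=f_j(t)+t/n$. Up to a
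shift of time, our systems are the $1\times n$ templates $(f_j)$ with
$P_1\to\infty$. The convexity condition on templates becomes $a_{i+1}\le b_i$,
and the local contraction rate is $\delta$. The condition $P_1\to\infty$
corresponds to the linear independence of $1,\alpha_1,\dots,\alpha_n$.

Successive minima do not record the directions of the integer points, so (A) and
(B) do not by themselves determine the restricted exponents. The link is the
following.

\begin{thm}\label{thm:dict}
\begin{enumerate}
\item[(i)] If $P$ is attached to $\alpha$, then
$\mu_{n,\ell}(\alpha)\ge\mu_\ell(P)$ for all $\ell$, with equality for $\ell=n$.
\item[(ii)] For every system $P$, there are continuum many $\alpha$ with
$\mu_{n,\ell}(\alpha)=\mu_\ell(P)$ for $\ell=1,\dots,n$. They form a set of
dimension at least $\ud(P)$.
\item[(iii)] For $\nu_1,\dots,\nu_n\in[0,\infty]$, with the convention
$\sup\emptyset=0$,
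\[
 \dim\{\alpha:\mu_{n,\ell}(\alpha)\le\nu_\ell\text{ for all }\ell\}
 =\sup\{\ud(P):\mu_\ell(P)\le\nu_\ell\text{ for all }\ell\}.
\]
\end{enumerate}
\end{thm}

Part (ii) is proved in Section~\ref{sec:construction}. For the other parts we
need two lemmas. A \emph{$k$-excursion} is a maximal interval $[t,t']$, with
$q_0<t<t'$, on which $P_{k+1},\dots,P_{n+1}$ are constant. It is \emph{deep} if
$P_1$ is not constant on it.

\begin{lem}\label{lem:exc}
Let $[t,t']$ be a $k$-excursion.
\begin{enumerate}
\item[(a)] We have $Q_j(t)=P_j(t)$ for $j\le k$, and
$Q_k(t')=P_k(t')=P_{k+1}(t)$.
\item[(b)] If $P_h$ is not constant on $[t,t']$, then $P_j(t')\ge P_{j+1}(t)$ for
$h\le j\le k$.
\end{enumerate}
Moreover, every system satisfies $\mu_n(P)+1=\limsup q/P_1(q)$.
\end{lem}

\begin{proof}
Some $P_j$ with $j>k$ moves just before $t$, so $z(t)\ge P_{k+1}(t)$. The same
happens just after $t'$, and $z$ does not jump upwards. Therefore
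$P_{k+1}(t)\le z(t')\le P_k(t')$, and (a) follows. If $P_j(t')<y<P_{j+1}(t)$ with
$h\le j\le k$, then no particle has level $y$ during $[t,t']$. But $z<y$ while
$P_h$ moves, and $z(t')>y$. This contradicts \eqref{eq:ivp} and proves (b).

Finally, $Q_1\ge P_1$. If $Q_1(q)>P_1(q)$ and $q$ is large, then $q$ lies in a
$1$-excursion $[t,t']$. There $P_1$ has slope $1$, so
$q/P_1(q)\le t/P_1(t)=t/Q_1(t)$.
\end{proof}

\begin{lem}\label{lem:round}
Let $x^1,\dots,x^m\in\Z^{n+1}$ satisfy $H(\ux^j)\le R$. Suppose that their real
span contains a point $y$ with $H(\uy)=2mR>0$ and $y_{\ell+1}=\dots=y_n=0$. Then
there is an integer point $x=y+\sum\theta_jx^j$ with $|\theta_j|\le1/2$ and
$\ux\in\cC_\ell$.
\end{lem}

\begin{proof}
Round the coefficients of $y$. Then $H(\ux-\uy)\le H(\uy)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dict}\,(i)]
Fix $T>0$. For each large $q$, one of the following holds:
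\begin{enumerate}
\item[(I)] $P_{k+1}(q)\le Q_k(q)+2T$;
\item[(II)] $Q_k(q)=P_k(q)$, and on $[q-T,q]$ the functions $P_1,\dots,P_k$ are
constant and $P_{k+1}>P_k+T$.
\end{enumerate}
Indeed, if (I) fails, then $Q_k(q)=P_k(q)$ and $z(q)\ge P_{k+1}(q)>P_k(q)+2T$. No
particle has level $P_k(q)+T$ during $[q-T,q]$. By \eqref{eq:ivp}, $z$ stays
above this level, which gives (II).

Suppose that $|\log\lambda_j-P_j|\le K$ for all $j$, and take $T$ large in terms
of $K$ and $n$. Let $V$ be spanned by integer points realising the first $k+1$
minima at time $q$ in case (I), and the first $k$ minima in case (II). These
points have $|\cdot|_q$-norm at most $R=e^{Q_k(q)+2T+K}$. We claim that $V$
contains a point $y\ne0$ with
\begin{equation}\label{eq:y}
 y_{\ell+1}=\dots=y_n=0,\qquad |L(y)|\ll e^{-q}|y|.
\end{equation}
The first condition consists of $k-1$ linear equations. In case (I) we can add
the equation $L(y)=0$.

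In case (II), the points spanning $V$ have $|\cdot|_{q-T}$-norm less than
$\lambda_{k+1}(q-T)$. So $V$ contains all integer points with this property, and
the minima of $V\cap\Z^{n+1}$ are $\lambda_1,\dots,\lambda_k$ at both times $q-T$
and $q$. By Minkowski's second theorem, the squared ratio of its covolumes at
these times is at most a constant $K_1$ independent of $T$. If $\sigma$ is the
norm of $L$ on $V$, this means that
\[
 1+e^{2q}\sigma^2\le K_1\big(1+e^{2q-2T}\sigma^2\big).
\]
For $e^{2T}\ge2K_1$ we obtain $\sigma\ll e^{-q}$, and \eqref{eq:y} follows.

For large $q$, \eqref{eq:y} gives $|y|_q\ll H(\uy)$. After scaling $y$,
Lemma~\ref{lem:round} yields an integer point $x$ with $\ux\in\cC_\ell$ and
$|x|_q\ll R$. Thus
\[
 H(\ux)\ll e^{Q_k(q)},\qquad 0<|L(x)|\ll e^{Q_k(q)-q}.
\]
Letting $q$ run through a sequence which realises $\mu_\ell(P)$, we get
$\mu_{n,\ell}(\alpha)\ge\mu_\ell(P)$. Conversely, if $|L(x)|\le H(\ux)^{-w}$,
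then $\lambda_1(q)\ll H(\ux)$ at $q=(1+w)\log H(\ux)$. So
$w_n(\alpha)\le\mu_n(P)$ by the last assertion of Lemma~\ref{lem:exc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dict}\,(iii), assuming (ii)]
The lower bound follows from (ii). The upper bound follows from (i), (A) and (B),
once we know that $\mu_\ell(P')=\mu_\ell(P)$ whenever $|P'_j-P_j|\le K$ for all
$j$. Apply the above dichotomy to $P$ with $T>2kK$. In case (I), we have
$Q'_k(q)\le Q_k(q)+2T+K$. In case (II), the sum $P'_1+\dots+P'_k$ grows by less
than $T$ on $[q-T,q]$. So some $P'_j$ with $j>k$ moves at a time $u$ in this
interval, and $Q'_k(u)=P'_k(u)\le Q_k(q)+K$. Hence $\mu_\ell(P')\ge\mu_\ell(P)$,
and equality holds by symmetry.
\end{proof}

\section{Construction of $n$-tuples with prescribed exponents}
\label{sec:construction}

We now prove Theorem~\ref{thm:dict}\,(ii). We follow the system with a sequence
of lattice bases whose vectors keep nearly fixed directions. This idea, and the
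exchange of vectors in the short steps below, come from Champagne and Roy
\cite{CR}. We add a choice of directions suited to all the cones at once, and a
step which lifts several vectors together in sufficiently many ways to give the
correct dimension. First we simplify the system.

\begin{lem}\label{lem:regular}
Any system can be replaced, without changing any $\mu_\ell$ and without
decreasing $\ud$, by one with the following properties. In each move
$(p;a\to b)$, the numbers $a$ and $b$ are squares of integers, and no particle
rests strictly between them. There are $O(q^{1/3})$ moves before time $q$, and
the move in progress at time $q$ lasts $O(q^{2/3})$.
\end{lem}

\begin{proof}
Let $T<T'$ be consecutive large cubes and put $I_j=[P_j(T),P_j(T')]$. By
\eqref{eq:ivp}, during $(T,T']$ the function $z$ visits the connected components
of the union of the non-degenerate $I_j$ in decreasing order. We replace this
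motion by the following one. Take the components in the same order, and let $z$
sweep each of them once from bottom to top. At level $y$, it carries all the
particles $j$ with $y\in I_j$. Cutting at the endpoints of all the $I_j$, we get
at most $2n+1$ moves, none of which passes a resting particle.

The new motion has the same configurations as the old one at times $T$ and $T'$.
Its function $z$ starts no higher and ends no lower than the old one, so the new
pieces form a system. The two values of $z(T')$ lie in the same component, so
each $Q_j(T')$ changes by at most $T'-T=o(T)$. Hence the $\mu_\ell$ are unchanged.
For almost all $y\in I_j$ we have
\[
 \delta_j(y)\le\#\{i:P_i(T')\ge y\}-1,
\]
with equality for the new motion. By \eqref{eq:levels}, $\ud$ does not decrease.

Now replace each level $y$ by $\lfloor\sqrt y\rfloor^2$ in all the configurations
between moves, and omit the moves which become trivial. Rounding is monotone, so
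the result is a system in which no move passes a resting particle, and each
remaining move keeps its value of $\delta$. At the ends of moves, the time and
the $Q_j$ change by $O(q^{1/2})$. A trivial move leaves the time unchanged and
does not decrease any $Q_j$, so its omission does not affect $\liminf Q_j/q$.
Finally, $\Delta(q)$ changes by $O(q^{1/3}q^{1/2})=o(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dict}\,(ii)]
Let $P$ be as in Lemma~\ref{lem:regular}. To a move $(p;a\to b)$ we associate
\[
 E=\lceil\log_2b\rceil,\qquad \eta=2^{-E},\qquad N=2^{b-a-E}.
\]
We split the move into a \emph{long step} $(p;a\to b-E)$ followed by $p$
\emph{short steps} $(1;b-E\to b)$. This does not change the $\mu_\ell$. Number
the steps $i=0,1,\dots$. Let $q_i$ be the time at which step $i$ begins, let
$\eta_i$ be its value of $\eta$, and put $\bar\eta_i=\sum_{i'\ge i}\eta_{i'}$.
This series converges, because $\eta\le1/b$ and each square $b$ ends at most
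$n+1$ moves. Also $b-a\ge\sqrt b$. After discarding an initial part of $P$, we
may therefore assume that all initial levels are integers, that $\bar\eta_0$ is
small in terms of $n$, and that in every move $\eta N$ is a large integer with
$(\eta N)^2\ge N$. We have $q_{i+1}\sim q_i$ and
$\log(1/\bar\eta_i)=O(\log q_i)$. The constants implied by $\ll$ and $\asymp$
below depend only on $n$.

\smallskip\noindent\emph{The directions.}
Let $M$ be a large integer depending only on $n$. Put $u_0=(1,0,\dots,0)$ and
\[
 u_j=(0,\,j^{n-1},\,j^{n-2}M,\,\dots,\,M^{n-1})\qquad(1\le j\le n).
\]
Let $\uy=\sum_{j\ge1}\xi_j\uu_j$, with at most $n-\ell=k-1$ non-zero
coefficients. Since Vandermonde matrices are invertible,
$\max_{i>\ell}|y_i|\gg M^\ell\max|\xi_j|$, while
$\max_{i\le\ell}|y_i|\ll M^{\ell-1}\max|\xi_j|$. Here the constants do not depend
on $M$. For large $M$ the second maximum is at most half of the first, and so
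\begin{equation}\label{eq:avoid}
 H(\ux-\uy)\ge\tfrac13H(\ux)\qquad\text{for all }\ux\in\cC_\ell .
\end{equation}
This also holds for $\ell=n$, when $\uy=0$.

\smallskip\noindent\emph{The steps.}
Before each step, we label the levels $h_0,\dots,h_n$ so that particle $0$ takes
part in the step. We construct vectors $v_0,\dots,v_n$ such that the $2^{h_j}v_j$
form a basis of a fixed lattice $\Gamma\subseteq\Z^{n+1}$. At the start
$v_j=u_j$. This defines $\Gamma$, and we let $D$ be its index. Primes denote the
data after the step, and data not mentioned are unchanged.

Consider a short step, in which particle $0$ goes from $b-E$ to $b$. If the next
step starts from level $b$, put $v_0'=\eta v_0$ and $h_0'=b$. Otherwise it starts
from a level $h_j<b$ with $j\ge1$, and we put
\[
 v_j'=v_j+\eta v_0,\quad h_j'=b,\qquad v_0'=v_j,\quad h_0'=h_j .
\]
Since $2^bv'_j=2^{b-h_j}(2^{h_j}v_j)+2^{h_0}v_0$, we again have a basis of
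$\Gamma$.

In a long step, let $J\ni0$ be the set of the $p$ moving particles, and let $W$
be the lattice generated by the $v_\nu$ with $\nu\in J$. Let $J^+$ consist of
$J\setminus\{0\}$ and of the $j$ with $h_j\ge b$. Its cardinality is the value
$\delta$ of the move. Choose integers $0\le c_{j\nu}<\eta N$ and put
\[
 v_j'=v_j+\frac1N\sum_{\nu\in J}c_{j\nu}v_\nu\qquad(j\in J^+).
\]
We allow only those choices for which the $Nv'_j$ with $j\in J\setminus\{0\}$ can
be completed to a basis of $W$. Call the completing vector $Nv_0'$, and write
$v_0'=\theta_0v_0+\sum_{j\in J\setminus\{0\}}\theta_jv_j'$. Taking determinants
shows that $N\theta_0$ is the reciprocal of an integer. We may also arrange that
$|\theta_j|\le1/2$ for $j\ne0$. Put $h_j'=b-E$ for $j\in J$. The vectors
$2^{h_j'}v'_j$ with $j\in J$ form a basis of $2^aW$, and the other basis vectors
of $\Gamma$ have changed by elements of $2^aW$. So we again have a basis of
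$\Gamma$.

To count the allowed choices we use \cite[Theorem~1]{EW}. Let $p\ge2$, and let
the coordinates of $p-1$ vectors of $\Z^p$ be chosen independently and uniformly
from intervals of $X$ consecutive integers, whose endpoints are bounded by a
fixed polynomial in $X$. Then the probability that the vectors extend to a basis
tends to $1/(\zeta(2)\cdots\zeta(p))$ as $X\to\infty$. With $X=\eta N$, it
follows that the number of allowed choices is
\begin{equation}\label{eq:count}
 \gg(\eta N)^{p\delta}=2^{\delta p(b-a-2E)} .
\end{equation}
This is trivial for $p=1$. The set of allowed choices does not depend on the
earlier ones.

\smallskip\noindent\emph{The limit point.}
By induction, $v_0$ stays bounded in terms of $n$, and step $i$ changes each of
$v_1,\dots,v_n$ by $O(\eta_i)$. So $|v_j-u_j|\ll\bar\eta_0$ for $j\ge1$, and the
matrix $(\uv_1,\dots,\uv_n)$ and its inverse stay bounded. Let
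$L_i(x)=x_0+\ux\cdot\alpha^{(i)}$ be the linear form which vanishes on the
vectors $v_1,\dots,v_n$ present before step $i$. Put $\varepsilon_i=D2^{-q_i}$.
Since $|\det(v_0,\dots,v_n)|=\varepsilon_i$, we have
\begin{equation}\label{eq:v0}
 |L_i(v_0)|\asymp\varepsilon_i .
\end{equation}
In both kinds of step, $|L_i(v'_j)|\le\eta_i|L_i(v_0)|$ for $j\ge1$. Hence
$|\alpha^{(i+1)}-\alpha^{(i)}|\ll\eta_i\varepsilon_i$, and $\alpha^{(i)}$
converges to a point $\alpha$ with
\begin{equation}\label{eq:conv}
 |\alpha-\alpha^{(i)}|\ll\bar\eta_i\varepsilon_i .
\end{equation}

\smallskip\noindent\emph{Its exponents.}
Let $Q_k^{(i)}$ be the $k$-th smallest of $h_1,\dots,h_n$ before step $i$. It is
the limit of $Q_k$ from the right at $q_i$, so
$\limsup q_i/Q_k^{(i)}=1+\mu_\ell(P)$. We claim that, for $x\in\Z^{n+1}$,
\begin{equation}\label{eq:key}
 \ux\in\cC_\ell\ \text{ and }\ |L(x)|\le\bar\eta_i\varepsilon_iH(\ux)
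 \quad\Longrightarrow\quad DH(\ux)\gg2^{Q_k^{(i)}} .
\end{equation}
Write $x=\sum_{j=0}^n\xi_jv_j$. As $Dx\in\Gamma$, we have $D\xi_j\in2^{h_j}\Z$.
By \eqref{eq:conv}, $|L_i(x)|\ll\bar\eta_i\varepsilon_iH(\ux)$, so
\eqref{eq:v0} gives $|\xi_0|\ll\bar\eta_0H(\ux)$. Therefore $|\xi_j|\ll H(\ux)$
for all $j$, and
\[
 H\Big(\ux-\sum_{j\ge1}\xi_j\uu_j\Big)\ll\bar\eta_0H(\ux).
\]
By \eqref{eq:avoid}, at least $k$ of $\xi_1,\dots,\xi_n$ are non-zero. One of
these has $h_j\ge Q_k^{(i)}$, and \eqref{eq:key} follows.

Since $Q_1^{(i)}\to\infty$, the case $\ell=n$ of \eqref{eq:key} shows that
$1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Q$. Suppose that
$|L(x)|\le H(\ux)^{-\mu}$ for infinitely many integer points with
$\ux\in\cC_\ell$. For each of them of large height, take the largest $i$ with
$H(\ux)^{-\mu-1}\le\bar\eta_i\varepsilon_i$. Then
$q_i\sim(1+\mu)\log_2H(\ux)$, and \eqref{eq:key} gives $\mu\le\mu_\ell(P)$.

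Conversely, take the $k$ vectors $2^{h_j}v_j$ with $j\ge1$ and the smallest
$h_j$. Their span lies in $\ker L_i$, and it contains a point $y$ with $\uy\ne0$
and $y_{\ell+1}=\dots=y_n=0$. Lemma~\ref{lem:round} and \eqref{eq:conv} give an
integer point with $\ux\in\cC_\ell$, $H(\ux)\ll2^{Q_k^{(i)}}$ and
$|L(x)|\ll\varepsilon_iH(\ux)$. Hence $\mu_{n,\ell}(\alpha)=\mu_\ell(P)$.

\smallskip\noindent\emph{The dimension.}
Suppose that two sequences of choices first differ at the long step $i$. Let them
produce vectors $v_j'$ and $v_j''$, and linear forms $L'$ and $L''$. Take
$j\in J^+$ with $v_j'\ne v_j''$. The difference $v_j''-v_j'$ lies in $N^{-1}W$,
which has the basis $(v'_\nu)_{\nu\in J}$. Its length is $O(\eta_i)$, whereas
non-zero integer combinations of $v_1',\dots,v_n'$ have length $\gg1$. So its
coefficient on $v_0'$ is non-zero, and
\[
 |L'(v_j'')|\ge|L'(v_0')|\gg\varepsilon_{i+1},\qquad L''(v_j'')=0 .
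\]
By \eqref{eq:conv}, the two limit points are at distance at least
$c_0\varepsilon_{i+1}$, for some $c_0>0$. Infinitely many moves have
$\delta\ge1$, so there are continuum many limit points.

Make the choices independently and uniformly. This defines a probability measure
on the set of limit points. A move lasts $p(b-a)$, and there are $O(q^{1/3})$
moves before time $q$. So \eqref{eq:count} shows that a set of diameter less than
$c_0\varepsilon_i$ has measure at most $2^{-\Delta(q_i)+o(q_i)}$. As
$q_{i+1}\sim q_i$, the mass distribution principle gives dimension at least
$\ud(P)$.
\end{proof}

\section{Values of $\mu_{n,\ell}$ below $n$}\label{sec:small}

Let $\ell<n$, and suppose that $\mu_\ell(P)<\mu<n$. After discarding an initial
part of $P$, we have $q\le(1+\mu)Q_k(q)$ for all $q$. Then
$P_{k+1}(q)>q/(n+1)\ge P_1(q)$, so $P_1$ moves only during $k$-excursions, and
there are infinitely many deep ones. Put $\Sigma=P_1+\dots+P_{k-1}$. For any
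$k$-excursion $[t,t']$, Lemma~\ref{lem:exc}\,(a) gives
\[
 \Sigma(t)+P_k(t)+\ell P_{k+1}(t)\le t\le(1+\mu)P_k(t)
\]
and
\[
 \Sigma(t')+(\ell+1)P_{k+1}(t)\le t'\le(1+\mu)P_{k+1}(t).
\]
Hence $\mu>\ell$, and
\begin{gather}
 \kappa\,\Sigma(t')\le\ell P_{k+1}(t),\qquad t'\le(1+\mu)t,\label{eq:exc1}\\
 \Sigma(t)+\kappa\,\Sigma(t')\le t-P_k(t)\le\frac{\mu t}{1+\mu}\le\mu P_k(t).
 \label{eq:exc2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:pair} (necessity)]
We may assume that $\mu_{n,\ell}(\alpha)<n$. Let $P$ be attached to $\alpha$, and
take $\mu$ with $\mu_{n,\ell}(\alpha)<\mu<n$. By Theorem~\ref{thm:dict}\,(i), the
above applies. Let $[t_i,t_i']$ be the successive deep $k$-excursions. By
Lemma~\ref{lem:exc}\,(b), $\Sigma(t_i')\ge P_k(t_i)$. So \eqref{eq:exc2} gives
$\kappa\le\mu$, and therefore $\mu_{n,\ell}(\alpha)\ge\rho_\ell$.

Now let $w_n(\alpha)<w<\infty$ and $\tau=(\mu+1)/(w+1)$. For large $i$ and
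$1\le j\le s$, repeated use of Lemma~\ref{lem:exc}\,(b) yields
\[
 P_{k-j}(t_i')\ge P_{k-j+1}(t_i)\ge P_{k-j+1}(t'_{i-1})\ge\dots\ge
 P_k(t_{i+1-j})\ge\frac{t_{i+1-j}}{1+\mu}.
\]
Also $P_{k-j}(t_i')\ge P_1(t_i')=P_1(t_{i+1})\ge t_{i+1}/(1+w)$. Set
\[
 f_i=\sum_{j=1}^s\max\{t_{i-j},\tau t_i\}.
\]
We have shown that $(1+\mu)\Sigma(t_i')\ge f_{i+1}$. Since
$\Sigma(t_i)\ge\Sigma(t'_{i-1})$, it follows from \eqref{eq:exc2} that
\[
 (f_i+\kappa f_{i+1})/t_i\le\mu .
\]
Put $y_i=\log(t_{i+1}/t_i)$. The left side is $\Phi(y_{i-s},\dots,y_i)$, where
$\Phi$ is a fixed sum of maxima of exponentials of affine forms. In particular,
$\Phi$ is convex. Moreover $0<y_i\le\log(\mu/(\kappa\tau))$. Average the vectors
$(y_{i-s},\dots,y_i)$ over $m$ consecutive values of $i$. The coordinates of the
average differ from each other by $O(1/m)$. By convexity and compactness, there
is a $y$ with $\Phi(y,\dots,y)\le\mu$. For $r=e^y$ this reads
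\[
 (1+\kappa r)\sum_{j=1}^s\max\{r^{-j},\tau\}\le\mu,\qquad
 1\le r\le\frac{\mu}{\kappa\tau}.
\]
Letting $\mu$ and $w$ decrease to $\mu_{n,\ell}(\alpha)$ and $w_n(\alpha)$, we
obtain \eqref{eq:main}.
\end{proof}

Several of our examples use the following \emph{basic cycle}. Suppose that
$\ell+1$ particles are at level $B$, and that the other $s$ levels form a list
$\mathcal A$ of numbers less than $B$, with sum $|\mathcal A|$. Choose
$a\in\mathcal A$ and $B<C<B'$, and perform
\[
 (\ell;B\to C),\qquad(1;a\to C),\qquad(\ell+1;C\to B').
\]
The result has the same shape, with $B'$ in place of $B$, and with the list
$\mathcal A'$ obtained from $\mathcal A$ by replacing $a$ with $B$. During the
three moves $Q_k$ equals $B$, $C$ and $z$ respectively. So the maximum of
$q/Q_k(q)-1$ over the cycle is
\begin{equation}\label{eq:cycle}
 \max\Big\{\frac{|\mathcal A|+\ell C}{B},\ \ell+\frac{|\mathcal A'|}{C}\Big\}.
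\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pair} (sufficiency)]
The case $\mu\ge n$ is contained in Theorem~\ref{thm:joint}\,(i), which is proved
independently in the next section. Let $\rho_\ell\le\mu<n$. By
Theorem~\ref{thm:dict}\,(ii), it suffices to find a system with
$\mu_\ell(P)=\mu$ and $\mu_n(P)=w$.

If $w=\infty$, take a sequence with $B_{i+1}/B_i\to\infty$, and use the basic
cycles with
\begin{equation}\label{eq:sparse}
 B=B_i,\qquad \mathcal A=(B_{i-s},\dots,B_{i-1}),\qquad a=B_{i-s},\qquad
 C=\mu B_i/\ell .
\end{equation}
Then $\mu_n(P)=\infty$, and \eqref{eq:cycle} gives
$\mu_\ell(P)=\max\{\mu,\ell+\ell/\mu\}=\mu$.

Let now $w<\infty$ and $\tau=(\mu+1)/(w+1)\le1$. Denote by $G(r)$ the function
minimised in \eqref{eq:main}. We have $\tau<1$, since otherwise
$G\ge(1+\kappa)s=\mu s/(\mu-\ell)>\mu$. The function $G$ is non-increasing on
$[1,\tau^{-1/s}]$ and tends to infinity. So the largest $r$ with $G(r)\le\mu$
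satisfies $G(r)=\mu$ and $r\ge\tau^{-1/s}>1$. Put
\[
 A_j=\max\{r^{-j},\tau\},\qquad \sigma=A_1+\dots+A_s,\qquad
 C=\frac{r\sigma}{\mu-\ell}=\frac{r\mu}{\mu-\ell+\ell r}.
\]
Then $A_0=1$, $A_s=\tau$, $\sigma+\ell C=\mu$ and $1<C<r$. Also $r\tau<C$,
because $\sigma\ge s\tau>(\mu-\ell)\tau$.

Start at time $1+\mu$, with particles at $A_s,\dots,A_0$ and $\ell$ particles at
$C$. First lift the lowest particles together up to level $r\tau$, taking along
each particle that they meet. As $\max\{A_{j-1},r\tau\}=rA_j$, the $k$ lowest
levels are now $r\tau,rA_s,\dots,rA_1$. Then perform
\begin{equation}\label{eq:three}
 (1;r\tau\to C),\qquad(\ell+1;C\to r),\qquad(\ell;r\to rC).
\end{equation}
We arrive at $r$ times the initial configuration. Repeating this at the scales
$r,r^2,\dots$ defines a system $P$.

Until the end of the first move in \eqref{eq:three}, we have $Q_k=C$ and
$q\le r\sigma+(\ell+1)C=(1+\mu)C$. During the second, $Q_k=z$ and
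$q=r\sigma+(\ell+1)z\le(1+\mu)z$. During the third, $Q_k=r$ and $q\le(1+\mu)r$,
with equality at the end. So $\mu_\ell(P)=\mu$.

At the start, $q/P_1=1+w$, and this number is at least $n+1$. While $P_1$ rises
to $r\tau$, its speed is at least $1/(n+1)$, so the inequality $q\le(1+w)P_1$
persists. Afterwards $q\le r(1+\mu)=(1+w)P_1$. So $\mu_n(P)=w$.
\end{proof}

\section{On the joint spectrum of all the exponents}\label{sec:joint}

\begin{proof}[Proof of Theorem \ref{thm:joint}\,(i)]
Suppose that all particles are at level $B$. Given $1\le\ell\le n$ and a real
number $\nu>n$, define $C>B$ by $kB+\ell C=(1+\nu)B$, and perform
\[
 (\ell;B\to C),\qquad(k;B\to C),\qquad(n+1;C\to2C).
\]
For $j\le k$, the maximum of $q/Q_j$ is $1+\nu$, attained at the end of the first
move. For $j>k$ we have $Q_j=P_{n+1}$ throughout, and the maximum is $n+1$.
Concatenate such cycles, using each $\ell$ infinitely often, with values of $\nu$
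tending to $\nu_\ell$. The resulting system has
$\mu_m(P)=\max_{\ell\le m}\nu_\ell=\nu_m$ for all $m$, and
Theorem~\ref{thm:dict}\,(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}\,(ii)]
Let $\ell=n-2$, so that $k=3$ and $s=2$, and write $\rho=\rho_\ell$. All
constants depend only on $n$.

Fix $N\ge2$ and use the basic cycles with $B=r^i$ and $C=\rho r^i/\ell$. The
larger element of $\mathcal A$ is $r^{i-1}$. Choose for $a$ the smaller element
if $N-1$ divides $i$, and the larger one otherwise. By \eqref{eq:cycle},
$\mu_\ell(P)\le\rho+2/r$. Since $Q_2\ge P_2\gg q/r$, we have
$\mu_{n-1}(P)\ll r$. If $N-1$ divides $i$, then $P_1$ reaches $r^{i-1}$ in cycle
$i$, and it stays there until the second move of cycle $i+N-1$. Hence
$1+\mu_n(P)\asymp r^N$. By Theorem~\ref{thm:dict}\,(ii), $W_r$ meets each of the
intervals if $c$ and $K$ are large enough. We now fix $c$.

Conversely, let $\alpha$ satisfy the two inequalities, and let $P$ be attached to
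it. Put $\mu=\rho+c/r$. For large $r$ we have $\mu<n-1$ and $\mu-\kappa\ll1/r$.
For large $q$,
\[
 q\le(1+\mu)Q_3(q),\qquad q\le(1+cr)Q_2(q).
\]
It follows that $P_2<P_4$, since otherwise $q\ge nP_4\ge nQ_3$. So $P_1$ and
$P_2$ move only during $3$-excursions. Let $[t_i,t_i']$ be the successive
$3$-excursions on which $P_1+P_2$ is not constant, and put
$u_i=P_1(t_i)=P_1(t'_{i-1})$ and $v_i=P_2(t_i)=P_2(t'_{i-1})$. By
Lemma~\ref{lem:exc},
\[
 \frac{t_i}{1+\mu}\le P_3(t_i)\le v_{i+1}\le P_4(t_i)\le t_i,\qquad
 v_i=Q_2(t_i)\gg\frac{t_i}r .
\]
Inserting the lower bound for $v_{i+1}$ in \eqref{eq:exc2}, we get
\[
 v_i+\kappa u_{i+1}\le\frac{\mu-\kappa}{1+\mu}\,t_i\ll\frac{t_i}r .
\]
Therefore $v_i\asymp t_i/r$ and $t_{i+1}\asymp rv_{i+1}\asymp rt_i$. If the
$i$-th excursion is deep, then $u_{i+1}\ge v_i$, and so $u_{i+1}\asymp t_i/r$.

Let $i<m$ be the indices of two consecutive deep excursions. The maximum of
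$q/P_1(q)$ on $[t_i',t_m']$ lies between $t_m/u_{i+1}$ and $t_m'/u_{i+1}$. By
\eqref{eq:exc1}, it is $\asymp rt_m/t_i$. For a suitable $K$, it thus belongs to
$[(r/K)^N,(Kr)^N]$ with $N=m-i+1$. The union of these intervals is closed when
$r>K$. So it contains $w_n(\alpha)+1=\limsup q/P_1(q)$ whenever this is finite.

There is a gap between the $N$-th interval and the next one as long as
$K^{2N+1}<r$. Hence $W_r$ has $\gg\log r$ connected components. If
$\mathcal S_n\cap\R^n$ were semi-algebraic, then $\{(r,y):y\in W_r\}$ would be
semi-algebraic too, by the Tarski--Seidenberg theorem. Its fibres would then have
a bounded number of components, a contradiction.
\end{proof}

\section{The metrical theory below the generic value}\label{sec:metric}

In view of Theorem~\ref{thm:dict}\,(ii) and (iii), the first part of
Theorem~\ref{thm:dim} is a consequence of the following lemma.

\begin{lem}\label{lem:concave}
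If $\mu_\ell(P)<\mu<n$, then there is a system $P^*$ with $\mu_\ell(P^*)=\mu$ and
$\ud(P^*)\ge\ud(P)$.
\end{lem}

\begin{proof}
Let $\phi$ be a concave, piecewise linear, increasing bijection of $[0,\infty)$
with $\phi'\le1$. Applying $\phi$ to all levels gives a system $\phi P$. At the
moment corresponding to $q$, its time is $\sum_j\phi(P_j(q))$, which has
derivative $\phi'(z(q))$, and its value of $\delta$ is $\delta(q)$.

We first show that $\ud(\phi P)\ge\ud(P)$. Let $\sigma<\ud(P)$, and for
$0<Y\le\infty$ put
\[
 F_Y(q)=\int_{q_0}^q(\delta(u)-\sigma)\,\mathbf 1_{z(u)<Y}\,du .
\]
There is a $K\ge0$ with $F_\infty\ge-K$. The function $F_Y$ can decrease only at
times $u$ with $z(u)<Y$ and $\delta(u)<\sigma$. For such a $u$, and any $u'<u$
with $z(u')\ge Y$,
\[
 \delta(u')+1\le\#\{j:P_j(u)\ge Y\}\le\delta(u)+1<\sigma+1 .
\]
So $F_Y(u)\ge F_\infty(u)\ge-K$. It follows that $F_Y\ge-K$ everywhere. Since
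$\phi'$ is non-increasing with values in $(0,1]$, it is an average of indicator
functions of intervals $[0,Y)$. Thus
$\int_{q_0}^q(\delta-\sigma)\phi'(z)\,du\ge-K$ for all $q$, which gives
$\ud(\phi P)\ge\sigma$.

It remains to choose $\phi$ so that
$R_\phi(q)=\sum_j\phi(P_j(q))/\phi(Q_k(q))$ has upper limit $1+\mu$. Let $\phi_0$
be the identity, and suppose that $\phi_{i-1}$ is eventually affine. Then
$\limsup R_{\phi_{i-1}}=1+\mu_\ell(P)$. Choose $q_i$ so large that
$R_{\phi_{i-1}}<1+\mu$ on $[q_i,\infty)$, that $\phi_{i-1}$ is affine beyond
$Y_i=P_{n+1}(q_i)$, and that $\phi_{i-1}(Y_i)\ge i$. Define $\phi_i$ by
multiplying the slope beyond $Y_i$ by a factor $\lambda\in(0,1]$. This does not
change $R$ before time $q_i$.

The supremum of $R_{\phi_i}$ on $[q_i,\infty)$ is continuous in $\lambda$,
because passing from $\lambda$ to $\lambda'>\lambda$ multiplies each value of
$\phi_i$ by a factor in $[1,\lambda'/\lambda]$. It is at most $1+\mu$ for
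$\lambda=1$. At any fixed time with $P_1(q)\ge Y_i$, we have
$R_{\phi_i}(q)\to n+1$ as $\lambda\to0$. So we can choose $\lambda$ to make the
supremum equal to $1+\mu$. We then take $q_{i+1}$ beyond a time $q\ge q_i$ at
which $R_{\phi_i}(q)>1+\mu-1/i$. The limit $\phi$ of the $\phi_i$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}\,(ii), the value at $\rho_\ell$]
Write $\rho=\rho_\ell$, and consider the system \eqref{eq:sparse} with
$\mu=\rho$. We have $\delta=\ell-1$ during the first move of each cycle, and
$\delta\ge\ell$ otherwise. The proportion of time spent in first moves is largest
at their ends, where it tends to $(\rho-\ell)/(\rho+1)$. Hence
\[
 \ud(P)\ge\ell-\frac{\rho-\ell}{\rho+1}=\ell-1+\frac{\ell+1}{\rho+1}.
\]

Conversely, let $\mu_\ell(P)\le\rho$, and let $[t,t']$ run through the deep
$k$-excursions. For each $\mu\in(\rho,n)$ and large $t$, \eqref{eq:exc2} and
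$\Sigma(t')\ge P_k(t)$ give $\Sigma(t)\le(\mu-\kappa)P_k(t)$ and
$(1+\kappa)P_k(t)\le t$. Letting $\mu\to\rho$, we find $\Sigma(t)=o(t)$ and
$P_k(t)\le t/(\rho+1)+o(t)$. Before time $t$, the system spends a time $o(t)$
with $z\le P_{k-1}(t)$. It spends a time at most $(\ell+1)P_k(t)$ with
$P_{k-1}(t)<z\le P_k(t)$, and then $\delta\le\ell$. The rest of the time,
$\delta\le\ell-1$. So $\Delta(t)\le(\ell-1)t+(\ell+1)P_k(t)+o(t)$, which is the
matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}\,(iii)]
Here $\ell=n-1$ and $k=2$. Put $\beta=\kappa-\ell>0$, note that $\mu-\kappa<1$,
and let
\[
 g(x)=\frac{x-\beta/(1-x)}{x+1+\kappa}.
\]
We must show that $d_{n,n-1}(\mu)=\ell+\max_{[0,\mu-\kappa]}g$. The case
$\mu=\rho_\ell$ has just been treated, so let $\mu>\rho_\ell$.

For the lower bound, let $0<x\le\mu-\kappa$. Use the basic cycles with
$B=x^{-i}$, $\mathcal A=(xB)$ and $C=\kappa B/\ell$. We have $B<C<B/x$, and
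\eqref{eq:cycle} gives $\mu_\ell(P)=\max\{x+\kappa,\mu\}=\mu$. At the end of the
first move of a cycle,
\[
 q=(x+1+\kappa)B,\qquad \Delta(q)-\ell q=xB-\frac{\beta B}{1-x}+O(1).
\]
Between two such times, $\Delta$ has the successive slopes $\ell+1$, $\ell$ and
$\ell-1$, so it is concave. Hence $\ud(P)=\ell+g(x)$. The value $x=0$ is covered
by continuity.

For the upper bound, we may assume that $\mu_\ell(P)<\mu$, because the asserted
formula is continuous in $\mu$. Since $\ud(P)\le\ell+1$ and $g(0)>-1$, it
suffices to show that $\gamma\le\max g$ whenever $-1<\gamma<1$ and
$\ud(P)>\ell+\gamma$.

Let $[t_i,t_i']$, $i\ge1$, be the deep $2$-excursions, and let $A_i,B_i,C_i$ be
the values of $P_1,P_2,P_3$ at $t_i$. Then $A_{i+1}=P_1(t_i')$. By
Lemma~\ref{lem:exc}, \eqref{eq:exc1} and \eqref{eq:exc2},
\begin{equation}\label{eq:abc}
\begin{gathered}
 B_i\le A_{i+1},\qquad C_i\le B_{i+1},\qquad \kappa A_{i+1}\le\ell C_i,\\
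 A_i+B_i+\kappa A_{i+1}\le t_i,\qquad A_i\le(\mu-\kappa)A_{i+1}.
\end{gathered}
\end{equation}
By \eqref{eq:levels}, $\Delta(t_i)-\ell t_i$ is, up to $O(1)$, the integral over
$y>P_{n+1}(q_0)$ of
\[
 \omega(y)=\sum_{j:\,P_j(t_i)>y}(\delta_j(y)-\ell).
\]
Each term equals $2-m$, where $m$ is the least index of a particle passing $y$
together with $P_j$. For almost all $y$ we have the following bounds.
\begin{itemize}
\item Always $\omega(y)\le\mathbf 1_{y<A_i}$. Indeed, $P_1<P_3$ at all times, so
if $P_1$ and $P_2$ pass $y$ together, then $P_3$ contributes $-1$.
\item If $A_{j+1}<y<C_j$ with $j<i$, then $P_2$ passes $y$ alone, and
$\omega(y)\le\mathbf 1_{y<A_i}-\ell$. By \eqref{eq:abc}, these intervals are
disjoint, lie below $B_i$, and have length at least $\beta A_{j+1}/\ell$.
\item If $y>B_i$, then every term is at most $-1$. So these levels contribute at
most $-(t_i-A_i-nB_i)$ to the integral.
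\end{itemize}
With $S_i=A_1+\dots+A_i$, it follows that
\begin{align*}
 \Delta(t_i)-(\ell+\gamma)t_i
 &\le 2A_i-\beta S_i+nB_i-(1+\gamma)t_i+O(1)\\
 &\le(1-\gamma)A_i-\beta S_{i+1}-\gamma(1+\kappa)A_{i+1}+O(1).
\end{align*}
In the second line we used first the lower bound for $t_i$ in \eqref{eq:abc}, and
then $B_i\le A_{i+1}$. The left side tends to infinity. Put $x_i=S_{i-1}/S_i$,
which lies in $[0,\mu-\kappa]$ by \eqref{eq:abc}. Dividing by $S_{i+1}$, we
obtain for large $i$
\[
 (1-\gamma)x_{i+1}(1-x_i)-\beta-\gamma(1+\kappa)(1-x_{i+1})\ge0 .
\]
Let $x=\liminf x_i$, and pass to a subsequence along which $x_{i+1}\to x$. Then
\[
 (1-\gamma)x(1-x)-\beta-\gamma(1+\kappa)(1-x)\ge0,
\]
that is, $\gamma\le g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}\,(ii), the limit at $n$]
By part (i), $d_{n,\ell}(\mu)\ge d_{n,n-1}(\mu)$ for $\rho_{n-1}\le\mu<n$. Let
$\mu\to n$ in part (iii), with $x<1$ fixed. The lower limit is at least
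$n-1+x/(x+n)$, which tends to $n^2/(n+1)$ as $x\to1$. On the other hand, if
$\mu_{n,\ell}(\alpha)<n$, then the uniform exponent $\hat w_n(\alpha)$ exceeds
$n$ by \cite[Theorem~3]{BK}, so $\alpha$ is singular. The singular $n$-tuples
form a set of dimension $n^2/(n+1)$, by \cite{CC} or \cite{DFSU}.
\end{proof}

\section{Concluding remarks}

The aperture of the cones plays no role. All the results remain true for the
cones $\max_{i>\ell}|x_i|<C\max_{i\le\ell}|x_i|$ with any fixed $C>0$. One only
has to adjust the constants in Lemma~\ref{lem:round} and in \eqref{eq:avoid}, and
to let $M$ depend on $C$.

For $n\ge3$ we do not have an exact description of $\mathcal S_n$.
Theorem~\ref{thm:dict} shows that $\mathcal S_n$ contains every tuple
$(\mu_1(P),\dots,\mu_n(P))$, and that each of its points arises from such a tuple
by increasing some of the first $n-1$ coordinates. The question of which upper
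bounds the exponents can satisfy simultaneously is therefore purely
combinatorial. We do not know precisely which increases occur.

\end{document}
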